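\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\dd{\,\mathrm{d}}
\def\1{\mathbf{1}}

\title{Sharp moment and density estimates for SDEs driven by\\ fractional Brownian motion with irregular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic differential equations driven by a fractional Brownian motion with Hurst parameter $H>1/2$, with a measurable drift of linear growth and a diffusion coefficient that is H\"older continuous of order larger than $1/H-1$. We first find the optimal exponential integrability of the H\"older norm of solutions. We then prove that, wherever the noise is nondegenerate, the solution has a density which is H\"older continuous of order $(1-H)/H$, and that this order is optimal. For a bounded and uniformly elliptic diffusion coefficient, the density has a Gaussian upper bound and a global pointwise lower bound with the optimal decay exponent $2H+1$. The lower bound is Gaussian on compact sets, and on the whole space if the noise is additive.
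\end{abstract}

\section{Introduction}

A fractional Brownian motion with Hurst parameter $H>1/2$ is regular enough for the equations it drives to be solved path by path, by Young integration \cite{Young,NR}. The laws of the solutions are harder to describe. There is no Kolmogorov equation, Malliavin calculus needs differentiable coefficients, and the Girsanov transform can remove a drift only if that drift has some H\"older regularity.

This paper concerns the equation on $\R^d$
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\dd t+\sigma(X_t)\dd B_t,\qquad X_0=x,\quad t\in[0,T],
\end{equation}
where $B$ is a $d'$-dimensional fractional Brownian motion with $H\in(1/2,1)$, and $b:\R^d\to\R^d$, $\sigma:\R^d\to\R^d\otimes\R^{d'}$ satisfy the following condition.

\medskip
\noindent{\bf Hypothesis} (A). There are $K\ge1$, $L\in[0,K]$, $\gamma\in(1/H-1,1]$ and $\kappa\in[0,1]$ such that, for all $z,z'\in\R^d$,
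\begin{itemize}
\item[(i)] $b$ is measurable and $|b(z)|\le K(1+|z|)$;
\item[(ii)] $|\sigma(z)-\sigma(z')|\le (L|z-z'|)^\gamma$ and $|\sigma(z)|\le K(1+|z|)^\kappa$.
\end{itemize}
This is the hypothesis of Fan and Zhang \cite{FZ}. The growth bound on $\sigma$ is no restriction, since one can always take $\kappa=\gamma$.

Under (A), it is shown in \cite{FZ} that the H\"older norm $\|X\|_\beta$, $\beta<H$, has all moments, and that $\E\exp(c\|X\|_\beta^\delta)<\infty$ for $\delta<2H$ if $\sigma$ is bounded. For smooth bounded coefficients, Gaussian tails of the solution are known from \cite{BOT,BNOT}. Our first result, Theorem \ref{thm:mom}, gives the optimal integrability of $\|X\|_\beta$ under (A) for every growth rate $\kappa$. In particular $\delta=2$ is allowed, with a small $c$, when $\sigma$ is bounded. The proof adapts the use of Borell's inequality by Cass, Litterer and Lyons \cite{CLL}.

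Our second and principal result concerns the density $p_t$ of $X_t$. Put
$$\eta=\frac{1-H}{H}\in(0,1).$$
Fan and Zhang proved that $p_t$ exists on the set where $\sigma$ is nondegenerate and belongs locally to the Besov space $\mathcal B^s_{1,\infty}$ for $s<\eta$. This gives $p_t\in L^q_{loc}$ for $q<d/(d-\eta)$, but neither boundedness nor continuity. For additive noise, further results in the scale $\mathcal B^s_{1,\infty}$ are in \cite{OT,AGRT}. The pointwise estimates known to us for $H>1/2$ need more than (A), and are of two kinds.
\begin{itemize}
\item For additive noise, Li, Panloup and Sieber \cite{LPS} obtained two-sided Gaussian bounds when $b$ is H\"older continuous of order larger than $1-1/(2H)$, which is the range of the Girsanov transform. The extension to rougher drifts in \cite{AGRT} is for $H<1/2$.
\item For smooth, bounded and uniformly elliptic coefficients, a Gaussian upper bound and strict positivity were proved in \cite{BNOT}, and a lower bound for $|y-x|\le t^H$ in \cite{GOT}. A global Gaussian lower bound was stated in \cite{BKT}. However, Boedihardjo, Geng and Wang \cite{BGW} recently constructed such systems with $\P(|X_1-x|>R)\le Ce^{-cR^{2H+1}}$, so that this bound cannot hold in general. They also proved the matching lower bound on the tail probability for all smooth uniformly elliptic systems.
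\end{itemize}
Theorem \ref{thm:den} shows that, under (A) alone, $p_t$ is locally H\"older continuous of order exactly $\eta$ on the set where $\sigma$ is nondegenerate. If $\sigma$ is bounded and uniformly elliptic, it gives for all $t\in(0,T]$ and $y\in\R^d$
\begin{equation}\label{twosided}
\frac{c}{t^{Hd}}\exp\Big(-C\frac{|y-x|^2}{t^{2H}}\big(1+L|y-x|\big)^{2H-1}\Big)\le p_t(y)\le \frac{C}{t^{Hd}}\exp\Big(-c\frac{|y-x|^2}{t^{2H}}\Big).
\end{equation}
Taking $L=0$ removes all continuity assumptions on the drift from the Gaussian bounds for additive noise. The lower bound turns the tail estimate of \cite{BGW} into a pointwise estimate with the correct time scaling, and to our knowledge it is new even for smooth coefficients. The exponents in \eqref{twosided} are optimal, and so is the order $\eta$. We do not need uniqueness for \eqref{sde}. For additive noise and bounded measurable drift, uniqueness in law has been proved recently in the range $H<(1+\sqrt5)/4$ \cite{BLL}.

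Like \cite{FZ}, we start from the one-step Euler approximation of Fournier and Printems \cite{FP} and Romito \cite{Ro}. We use the whole sequence of these approximations, with steps $2^{-n}$, and sum the differences of their densities $f_n$. Series of this kind also appear in the work of Bally and Caramellino \cite{BC}. The new point is a \emph{relative} estimate: up to a stretched-exponentially small error, $|f_{n+1}(y)-f_n(y)|$ is a summable fraction of $f_n(y)$ itself (Lemma \ref{lem:key}). Hence $p_t(y)$ is comparable to a single $f_n(y)$, whose step is only polynomially small in $|y|$. We bound that quantity from above by Theorem \ref{thm:mom}, and from below by steering the given solution with a piecewise linear feedback control.

Section 2 collects facts on Young integrals and fractional Brownian motion. Section 3 contains the moment estimates. Section 4 contains the density estimates, their optimality, and an application to weak existence.

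\section{Preliminaries}

We write $|\cdot|$ for the Euclidean and operator norms, and $\|f\|_\beta$, $\|f\|_\infty$ for the $\beta$-H\"older seminorm and the supremum norm on $[0,T]$. Positive constants $c,C$ may change from line to line. They depend only on $d,d',H,\gamma,\kappa,K,T,|x|$, on fixed exponents such as $\beta$, and on ellipticity constants when these are assumed. They do not depend on $L\in[0,K]$.

By a \emph{solution} of \eqref{sde} we mean a weak solution. Thus a filtered probability space carries an $(\F_t)$-Brownian motion $W$, the process $B$ is given by \eqref{volterra} below, $X$ is adapted with paths that are H\"older continuous of every order less than $H$, and \eqref{sde} holds with a Young integral. All estimates apply to every solution.

\subsection{Young integrals}

Fix $\beta\in(\frac1{1+\gamma},H)$. For an interval $I=[s,t]$, let $[f]_I$ be the $(1/\beta)$-variation seminorm of $f$ on $I$. It is at most $\|f\|_\beta|I|^\beta$, and at most the total variation of $f$ on $I$. Since $(1+\gamma)\beta>1$, the Young--Lo\`eve inequality (see \cite{Young} and \cite[Chapter 6]{FV}) gives
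$$\Big|\int_s^t\sigma(X_r)\dd B_r-\sigma(X_s)(B_t-B_s)\Big|\le C(L[X]_I)^\gamma[B]_I .$$
Hence every solution satisfies
\begin{equation}\label{euler}
|X_t-X_s-\sigma(X_s)(B_t-B_s)|\le K(1+|X_s|+[X]_I)|I|+C(L[X]_I)^\gamma[B]_I .
\end{equation}

\begin{lemma}\label{lem:loc}
Assume (A). There is $c_0>0$ such that, whenever $I=[s,t]$ satisfies $|I|\le c_0$ and $L[B]_I\le c_0$,
$$[X]_I\le C(1+|X_s|)|I|+C(1+|\sigma(X_s)|)[B]_I .$$
\end{lemma}

\begin{proof}
For $[u,v]\subset I$ we have
$$|X_v-X_u|\le K(1+|X_s|+[X]_I)(v-u)+\big(|\sigma(X_s)|+C(L[X]_I)^\gamma\big)[B]_{[u,v]}.$$
The function $[B]^{1/\beta}_{[u,v]}$ is superadditive. So $[X]_I$ is bounded by the right-hand side with $[u,v]=I$. Now use $(L[X]_I)^\gamma\le1+L[X]_I$ and absorb the terms containing $[X]_I$.
\end{proof}

\subsection{Fractional Brownian motion}

We use the Volterra representation (see \cite{DU})
\begin{equation}\label{volterra}
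B_t=\int_0^tK_H(t,s)\dd W_s,\qquad K_H(t,s)=c_H\,s^{\frac12-H}\int_s^tr^{H-\frac12}(r-s)^{H-\frac32}\dd r\;\1_{\{s<t\}},
\end{equation}
where $c_H$ is such that each coordinate of $B_t-B_s$ has variance $|t-s|^{2H}$. Since $K_H(t,r)\ge c(t-r)^{H-1/2}$ for $r<t$,
\begin{equation}\label{lnd}
c(t-s)^{2H}\le\int_s^tK_H(t,r)^2\dd r\le(t-s)^{2H}.
\end{equation}
When $T=1$ we put
$$\Pi_s=\int_0^s\big(K_H(1,r)-K_H(s,r)\big)\dd W_r,\qquad v(s)=\int_s^1K_H(1,r)^2\dd r .$$
Then $\Pi_s$ is $\F_s$-measurable and centred Gaussian with covariance $((1-s)^{2H}-v(s))\,\mathrm{Id}$. The vector $B_1-B_s-\Pi_s$ is independent of $\F_s$ and centred Gaussian with covariance $v(s)\,\mathrm{Id}$.

The Cameron--Martin space of $B$ consists of the paths $K_Hu=\int_0^\cdot K_H(\cdot,r)u_r\dd r$, $u\in L^2$, with norm $\|u\|_{L^2}$. The operator $K_H$ is injective on $L^2([0,s])$ for every $s$ \cite{DU}. Because $K_H(t,r)$ is nondecreasing in $t$, the total variation of $K_Hu$ on $[s,t]$ is at most
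\begin{equation}\label{tv}
\int_0^t\big(K_H(t,r)-K_H(s,r)\big)|u_r|\dd r\le(t-s)^H\|u\|_{L^2}.
\end{equation}
Choose $M=M(\beta,T)$ with $\P(\|B\|_\beta\le M)\ge1/2$. Borell's inequality \cite{Bor} states that for every $R\ge0$, with probability at least $1-e^{-R^2/2}$,
\begin{equation}\label{borell}
B=\tilde B+K_Hu\quad\text{for some }\tilde B,u\text{ with }\|\tilde B\|_\beta\le M,\ \|u\|_{L^2}\le R .
\end{equation}

The next lemma bounds the cost of an adapted piecewise linear shift. It rests on the familiar description of the Cameron--Martin norm by a fractional Sobolev norm; see also \cite[Section 2]{BGW}.

\begin{lemma}\label{lem:shift}
Let $T=1$, $0=s_0<\dots<s_J\le1$ and $\tau_k=s_{k+1}-s_k$. For $k<J$, let $\alpha_k$ be an $\F_{s_k}$-measurable vector with $|\alpha_k|\le a_k$, where $a_k$ is deterministic. Put $f=\sum_k\alpha_k\tau_k^{-1}\1_{[s_k,s_{k+1})}$ and $h=\int_0^\cdot f(r)\dd r$. Then
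$$\P(\|B-h\|_\beta\le M)\ge\frac14\exp\Big(-C\sum_{k<J}a_k^2\tau_k^{-2H}\Big).$$
\end{lemma}

\begin{proof}
Suppose first that the $\alpha_k$ are deterministic, and work coordinatewise. For a step function $\phi$ on $[0,1]$, the spectral representation of $B$ gives $\E(\int\phi\dd B)^2=c\int_\R|\hat\phi(z)|^2|z|^{1-2H}\dd z$. By the Plancherel and Cauchy--Schwarz inequalities,
$$\Big(\int\phi f\Big)^2\le C\,\E\Big(\int\phi\dd B\Big)^2\int_\R|\hat f(z)|^2|z|^{2H-1}\dd z .$$
The Riesz representation theorem then gives $h=K_Hu$ with
$$\|u\|_{L^2}^2\le C\int_\R|\hat f(z)|^2|z|^{2H-1}\dd z=C'\iint_{\R^2}\frac{|f(r)-f(r')|^2}{|r-r'|^{2H}}\dd r\dd r' .$$
Pairs $r,r'$ in the same interval $I_k=[s_k,s_{k+1})$ do not contribute. Since $1<2H<2$, it follows that
$$\|u\|_{L^2}^2\le C\sum_k\frac{|\alpha_k|^2}{\tau_k^2}\int_{I_k}\int_{\R\setminus I_k}\frac{\mathrm dr'\dd r}{|r-r'|^{2H}}\le C\sum_k|\alpha_k|^2\tau_k^{-2H}.$$

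By linearity $u=\sum_k\alpha_k\psi_k$ with deterministic $\psi_k\in L^2$, and $\psi_k$ vanishes on $[0,s_k]$ by injectivity of $K_H$. So for random $\alpha_k$ the process $u$ is progressively measurable, and $\|u\|^2_{L^2}\le\mathcal E:=C\sum_ka_k^2\tau_k^{-2H}$. Let $Z=\exp(\int_0^1\langle u,\mathrm dW\rangle-\frac12\|u\|^2_{L^2})$ and $\Q=Z\P$. By the Girsanov theorem, $B-h$ is a fractional Brownian motion under $\Q$. Also $\E Z^2\le e^{\mathcal E}$. For the event $G$ in the statement we get $\frac14\le\Q(G)^2\le e^{\mathcal E}\P(G)$.
\end{proof}

\section{Moment estimates of solutions}

For $r\ge0$ set
$$\Psi(r)=r^{2(1-\kappa)}\quad\text{if }\kappa<1,\qquad\qquad\Psi(r)=\log^2(1+r)\quad\text{if }\kappa=1 .$$

\begin{theorem}\label{thm:mom}
Assume (A). For every $\beta\in(0,H)$ there are $c,C>0$ such that
$$\E\exp\big(c\,\Psi(\|X\|_\beta)\big)\le C .$$
In particular, $\E\exp(c\|X\|_\beta^2)<\infty$ if $\sigma$ is bounded.
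\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{FZ} gives polynomial moments in general, and the exponents $\delta<2H$ when $\kappa=0$. The function $\Psi$ is optimal for each $\kappa$. Indeed, take $d=d'=1$, $x=0$, $b=0$ and $\sigma(z)=(1+z^2)^{\kappa/2}$. Then $\int_0^{X_T}\mathrm dz/\sigma(z)=B_T$, so $\Psi(|X_T|)$ is comparable to $B_T^2$ when $|B_T|\ge1$. The expectation in the theorem is therefore infinite for large $c$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
We may take $\beta>\frac1{1+\gamma}$. It suffices to show that \eqref{borell} implies $\Psi(\|X\|_\beta)\le C(1+R)^2$.

Assume \eqref{borell} and fix $0\le s<t\le T$. By \eqref{tv}, we can cut $[s,t]$ into $n\le C(1+R)$ consecutive intervals $I_1,\dots,I_n$ with $|I_j|\le c_0$ and $K[B]_{I_j}\le c_0$. To do so, first cut it into a bounded number of pieces on which $\tilde B$ has small seminorm, and then cut again each time the total variation of $K_Hu$ has grown by a small fixed amount. By concavity and \eqref{tv},
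\begin{equation}\label{sumB}
\sum_{j}[B]_{I_j}\le Mn^{1-\beta}(t-s)^\beta+R(t-s)^H\le C(1+R)(t-s)^\beta .
\end{equation}

Take first $[s,t]=[0,T]$. Let $m_0=1+|x|$ and $m_j=1+\sup_{I_1\cup\dots\cup I_j}|X|$. Lemma \ref{lem:loc} gives
$$m_j\le(1+C|I_j|)m_{j-1}+Cm_{j-1}^\kappa[B]_{I_j}.$$
If $\kappa=1$, then \eqref{sumB} yields $m_n\le Ce^{CR}$. If $\kappa<1$, it yields $m_n\le C+Cm_n^\kappa(1+R)$, and so $m_n\le C(1+R)^{1/(1-\kappa)}$.

Write $m=1+\|X\|_\infty$ for the quantity just estimated. For general $s<t$, summing Lemma \ref{lem:loc} over the $I_j$ and using \eqref{sumB} gives
$$|X_t-X_s|\le Cm(t-s)+Cm^\kappa(1+R)(t-s)^\beta .$$
Thus $\|X\|_\beta\le C(1+R)^{1/(1-\kappa)}$ if $\kappa<1$, and $\|X\|_\beta\le Ce^{CR}$ if $\kappa=1$, as required.
\end{proof}

\section{Density estimates for fractional SDEs}

Let $D_\sigma$ be the open set of points $z\in\R^d$ at which $\sigma\sigma^*(z)$ is invertible. Recall that $\eta=(1-H)/H$. For $q\in[1,\infty]$ and an integer $k>s>0$, the Besov space $\mathcal B^s_{q,\infty}$ consists of the $f\in L^q$ with $\sup_{0<|h|\le1}|h|^{-s}\|\Delta_h^kf\|_{L^q}<\infty$, where $\Delta_hf=f(\cdot+h)-f$.

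\begin{theorem}\label{thm:den}
Assume (A) and let $t\in(0,T]$.

(1) On $D_\sigma$, the law of $X_t$ has a density $p_t$ which is locally H\"older continuous of order $\eta$. If $x\in D_\sigma$, then $p_t>0$ on the connected component of $D_\sigma$ containing $x$.

(2) Suppose that $\sigma\sigma^*\ge\lambda\,\mathrm{Id}$ on $\R^d$ for some $\lambda>0$. Then, for all $y,y'\in\R^d$ with $0<|y-y'|\le t^H$,
\begin{equation}\label{holder}
p_t(y)+t^{H\eta}\,\frac{|p_t(y)-p_t(y')|}{|y-y'|^\eta}\le\frac C{t^{Hd}}\exp\Big(-c\,\Psi\Big(\frac{|y-x|}{t^H}\Big)\Big).
\end{equation}
In particular $p_t\in\mathcal B^\eta_{q,\infty}(\R^d)$ for every $q\in[1,\infty]$.

(3) If in addition $\kappa=0$, then the two-sided bound \eqref{twosided} holds for all $y\in\R^d$.

The constants in (2) and (3) do not depend on $t$.
\end{theorem}

\begin{remark}
Parts (1) and (2) extend \cite[Theorem 4.1]{FZ} from $q=1$, $s<\eta$ to all $q\le\infty$ and $s=\eta$. The upper bound in \eqref{twosided} has the order of the density of $B_t$. The power $2H-1$ in the lower bound cannot be decreased, because \cite[Theorem B]{BGW} provides smooth, bounded, uniformly elliptic systems with $\P(|X_1-x|>R)\le Ce^{-cR^{2H+1}}$ for large $R$.

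The proofs of Theorems \ref{thm:mom} and \ref{thm:den} use the drift only through the bound $K(1+|X_t|)$. Both theorems therefore hold for any progressively measurable drift obeying this bound.
\end{remark}

Hypothesis (A) alone does not guarantee a solution: consider $d=1$, $x=0$, $\sigma=0$ and $b=\1_{(-\infty,0)}-\1_{[0,\infty)}$. Under ellipticity, existence follows from the estimates above. For additive noise, weak existence is known for more singular drifts \cite{BG}.

\begin{corollary}\label{cor:ex}
Assume (A) and $\sigma\sigma^*\ge\lambda\,\mathrm{Id}$ on $\R^d$ for some $\lambda>0$. Then \eqref{sde} has a solution.
\end{corollary}

The case $\theta=0$ of the next result shows that $\eta$ cannot be increased in \eqref{holder}, nor even in the weaker scale $\mathcal B^s_{1,\infty}$.

\begin{proposition}\label{prop:opt}
Let $d=d'=T=1$, $x=0$, $\sigma=1$, $\theta\in[0,1)$ and
$$b(z)=\sum_{j\ge1}j^{-2}2^{-j\theta}\cos(2^jz).$$
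This drift is bounded and continuous, and it is $\theta$-H\"older continuous if $\theta>0$. For every solution and every $s>\eta+\theta$, we have $p_1\notin\mathcal B^s_{1,\infty}(\R)$.
\end{proposition}

For additive noise and $\theta$-H\"older drifts with $\theta>1-1/(2H)$, it is proved in \cite[Theorem 1.2(a)]{AGRT} that $p_t\in\mathcal B^s_{1,\infty}$ for $s<\eta+\theta$, and the authors ask whether their range of exponents can be extended. Proposition \ref{prop:opt} shows that, for $H\in(1/2,1)$ and such drifts, the threshold $\eta+\theta$ is the right one.

\medskip
We now prepare the proof of Theorem \ref{thm:den}.

\medskip
\noindent\emph{Scaling.} The process $t^{-H}(X_{ts}-x)$, $s\in[0,1]$, solves \eqref{sde} with noise $t^{-H}B_{ts}$ and coefficients $t^{1-H}b(x+t^H\cdot)$ and $\sigma(x+t^H\cdot)$. These satisfy (A) with $t^HL$ in place of $L$, and with a new $K$ depending only on $K,T,|x|$. So it is enough to prove the theorem for $t=T=1$ and $x=0$, which we assume until the end of its proof.

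\medskip
\noindent\emph{Localization.} We treat two situations together. In the global one, $\sigma\sigma^*\ge\lambda\,\mathrm{Id}$ everywhere, and we set $U=\R^d$ and $\rho=1$. In the local one, $U\subset D_\sigma$ is a closed ball of radius $4\rho\le4$, and constants may depend on $U$ and on the ellipticity of $\sigma$ in $U$. Let $U_j$ be the set of $y$ such that the closed ball of centre $y$ and radius $j\rho$ lies in $U$. Let $\hat\sigma$ be $\sigma$ composed with the nearest-point projection onto $U$. Then $\hat\sigma=\sigma$ on $U$, and on all of $\R^d$
$$\hat\sigma\hat\sigma^*\ge c\,\mathrm{Id},\qquad|\hat\sigma(z)|\le C(1+|z|),\qquad|\hat\sigma(z)-\hat\sigma(z')|\le C|z-z'|^\gamma .$$

\noindent\emph{Approximation.} Since $\gamma>\eta$, we can fix $\nu>0$, and then $\beta\in(\frac1{1+\gamma},H)$, such that
\begin{equation}\label{nu}
9\nu\le\eta,\qquad(1-\nu)(1+\gamma)\ge1+\eta,\qquad H-\beta\le\nu H/4 .
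\end{equation}
The second inequality implies $(1-\nu)\gamma\ge\eta$. Put
$$t_n=1-2^{-n},\qquad\ell_n=2^{-nH},\qquad e_n=\exp(-\ell_n^{-\nu}),$$
and note that $2^{-n}=\ell_n^{1+\eta}$. Define
$$Y_n=X_{t_n}+\hat\sigma(X_{t_n})(B_1-B_{t_n}),\qquad\xi_n=X_{t_n}+\hat\sigma(X_{t_n})\Pi_{t_n},\qquad\Sigma_n=v(t_n)\,\hat\sigma\hat\sigma^*(X_{t_n}).$$
Let $g(\Sigma,\cdot)$ be the density of $N(0,\Sigma)$. As observed in \cite{FZ}, the conditional law of $Y_n$ given $\F_{t_n}$ is $N(\xi_n,\Sigma_n)$. So $Y_n$ has the density
$$f_n(y)=\E\,g(\Sigma_n,y-\xi_n).$$
By \eqref{lnd}, $\Sigma_n\ge c\ell_n^2\,\mathrm{Id}$. Whenever $\Sigma\ge c\ell^2\,\mathrm{Id}$,
\begin{equation}\label{gauss}
|\nabla^jg(\Sigma,z)|\le C\ell^{-d-j}\exp\Big(-\frac{|z|^2}{4|\Sigma|}\Big),\qquad j=0,1 .
\end{equation}
In particular $f_n$ is $C^1$, and $f_n+|\nabla f_n|\le C\ell_n^{-d-1}$.

\begin{lemma}\label{lem:gauss}
Let $\Sigma,\Sigma'\ge c\ell^2\,\mathrm{Id}$, $|\Sigma-\Sigma'|\le\delta\ell^2$ and $|z-z'|\le\delta\ell$. Put $\Theta=1+|z'|/\ell$ and suppose $\delta\Theta^2\le1$. Then, for $j=0,1$,
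$$|\nabla^jg(\Sigma,z)-\nabla^jg(\Sigma',z')|\le C\delta\,\ell^{-j}\,\Theta^{2+j}g(\Sigma',z').$$
\end{lemma}

\begin{proof}
Join $(\Sigma',z')$ to $(\Sigma,z)$ by a segment $(S,w)$ parametrized by $[0,1]$. Along it, the derivative of $\log g(S,w)$ is
$$-\tfrac12\operatorname{tr}(S^{-1}\dot S)+\tfrac12\langle S^{-1}w,\dot SS^{-1}w\rangle-\langle S^{-1}w,\dot w\rangle,$$
which is bounded by $C\delta\Theta^2\le C$. This proves the case $j=0$. For $j=1$, use $\nabla g(S,w)=-S^{-1}w\,g(S,w)$. The vector $S^{-1}w$ is bounded by $C\Theta/\ell$ and its derivative by $C\delta\Theta/\ell$.
\end{proof}

The following relative estimate is the main step.

\begin{lemma}\label{lem:key}
There is $n_0$ with the following property. If $n\ge n_0$, $y\in U_1$ and $1+|y|\le\ell_n^{-\nu}$, then
\begin{align}
|f_{n+1}(y)-f_n(y)|&\le C\ell_n^\nu f_n(y)+e_n,\label{rel}\\
|\nabla^j(f_{n+1}-f_n)(y)|&\le C(1+|y|)^{d+5}\ell_n^{\eta-j}\sup_{|z-y|\le\rho}f_n(z)+e_n,\qquad j=0,1.\label{abs}
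\end{align}
\end{lemma}

\begin{proof}
Write $\ell=\ell_n$, $s=t_n$, $s'=t_{n+1}$, $I=[s,s']$ and $w=1+|y|$. Throughout, $n_0$ is taken sufficiently large. Conditioning $Y_n$ on the later $\sigma$-field $\F_{s'}$ gives a second formula for its density:
\begin{equation}\label{second}
f_n(z)=\E\,g(\Sigma',z-\xi'),\qquad\xi'=X_s+\hat\sigma(X_s)(B_{s'}-B_s+\Pi_{s'}),\qquad\Sigma'=v(s')\hat\sigma\hat\sigma^*(X_s).
\end{equation}
Hence $\nabla^j(f_{n+1}-f_n)(y)=\E\Delta_j$, where
$$\Delta_j=\nabla^jg(\Sigma_{n+1},y-\xi_{n+1})-\nabla^jg(\Sigma',y-\xi').$$
We split the expectation into three parts.

\emph{Large noise.} Let $G=\{[B]_I\le\ell^{1-\nu},\ |\Pi_{s'}|\le\ell^{1-\nu}\}$. By self-similarity, stationarity of increments and the Fernique theorem, $\P(G^c)\le C\exp(-c\ell^{-2\nu})$. So \eqref{gauss} gives $\E[|\Delta_j|\1_{G^c}]\le e_n/2$.

On $G$, Lemma \ref{lem:loc} applies. Together with the linear growth of $\sigma$ and $\hat\sigma$, it gives
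\begin{equation}\label{onG}
\begin{gathered}
[X]_I+|\xi'-X_s|+|\xi_{n+1}-X_s|\le C(1+|X_s|)\ell^{1-\nu},\\
|\Sigma'|+|\Sigma_{n+1}|\le C(1+|X_s|)^2\ell^2 .
\end{gathered}
\end{equation}
Put $D=|X_s-y|$.

\emph{Far from $y$.} On $G\cap\{D>\ell^{1-3\nu}\}$ we have $1+|X_s|\le\ell^{-\nu}+D\le2D\ell^{2\nu-1}$. By \eqref{onG}, both $\xi'$ and $\xi_{n+1}$ are at distance at least $D-CD\ell^\nu\ge D/2$ from $y$, and both covariances have norm at most $CD^2\ell^{4\nu}$. By \eqref{gauss}, on this event
$$|\Delta_j|\le C\ell^{-d-1}\exp(-c\ell^{-4\nu})\le e_n/2 .$$

\emph{Near $y$.} On $G'=G\cap\{D\le\ell^{1-3\nu}\}$ we have $X_s\in U$, so $\hat\sigma(X_s)=\sigma(X_s)$. Also $1+|X_s|\le2w$. Therefore
$$\xi_{n+1}-\xi'=\big(X_{s'}-X_s-\sigma(X_s)(B_{s'}-B_s)\big)+\big(\hat\sigma(X_{s'})-\hat\sigma(X_s)\big)\Pi_{s'} .$$
From \eqref{euler}, \eqref{onG} and \eqref{nu} we obtain
\begin{align*}
|\xi_{n+1}-\xi'|&\le Cw\ell^{1+\eta}+C(w\ell^{1-\nu})^\gamma\ell^{1-\nu}\le Cw\ell^{1+\eta},\\
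|\Sigma_{n+1}-\Sigma'|&\le C\ell^2w(w\ell^{1-\nu})^\gamma\le Cw^2\ell^{2+\eta}.
\end{align*}
Moreover $\Theta:=1+|y-\xi'|/\ell\le C\ell^{-3\nu}$. With $\delta=Cw^2\ell^\eta$ we have $\delta\Theta^2\le C\ell^{\eta-8\nu}\le C\ell^\nu\le1$. Lemma \ref{lem:gauss} now gives, on $G'$,
\begin{equation}\label{near}
|\Delta_j|\le Cw^2\ell^{\eta-j}\Theta^{2+j}g(\Sigma',y-\xi').
\end{equation}
For $j=0$ the right-hand side is at most $C\ell^\nu g(\Sigma',y-\xi')$. Taking expectations and using \eqref{second} proves \eqref{rel}.

For \eqref{abs}, let $\phi(z)=(1+|z|/(w\ell))^{-d-1}$. On $G'$ we have $c\ell^2\,\mathrm{Id}\le\Sigma'\le Cw^2\ell^2\,\mathrm{Id}$, so
$$\Theta^3g(\Sigma',y-\xi')\le Cw^3\ell^{-d}\phi(y-\xi').$$
For a large constant $C_1$, the ball of centre $\xi'$ and radius $C_1w\ell$ has mass at least $1/2$ under $N(\xi',\Sigma')$. Every point $z$ of this ball satisfies $|z-y|\le\rho$ and $\phi(y-\xi')\le C\phi(y-z)$. Consequently, by \eqref{second},
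$$\E[\phi(y-\xi')\1_{G'}]\le C\,\E\int_{|z-y|\le\rho}\phi(y-z)g(\Sigma',z-\xi')\dd z\le C(w\ell)^d\sup_{|z-y|\le\rho}f_n(z).$$
Inserting the last two bounds in \eqref{near} proves \eqref{abs}.
\end{proof}

\begin{lemma}\label{lem:sum}
In the interior of $U_1$, the law of $X_1$ has a continuous density $p$. After increasing $n_0$, the following holds for $n\ge n_0$, $y\in U_3$ with $3+|y|\le\ell_n^{-\nu}$, and $0<|y'-y|\le\rho$:
\begin{align}
p(y)&\ge\tfrac12f_n(y)-Ce_n,\label{low}\\
p(y)+\frac{|p(y)-p(y')|}{|y-y'|^\eta}&\le C(1+|y|)^{d+5}\Big(\sup_{|z-y|\le2\rho}(f_n+|\nabla f_n|)(z)+e_n^{1/2}\Big).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Increase $n_0$ so that $\sum_{k\ge n_0}C\ell_k^\nu\le1/2$, with $C$ from \eqref{rel}. Note that $\sum_{k\ge n}e_k\le Ce_n$. Iterating \eqref{rel} gives
\begin{equation}\label{iter}
\tfrac12f_n(z)-Ce_n\le f_k(z)\le2f_n(z)+Ce_n
\end{equation}
for $k\ge n\ge n_0$ and $z\in U_1$ with $1+|z|\le\ell_n^{-\nu}$. Using \eqref{rel} once more, we see that $f_k$ converges uniformly on bounded subsets of $U_1$ to a continuous function $p$. Since $Y_k\to X_1$ almost surely, $p$ is the density of $X_1$ in the interior of $U_1$. Letting $k\to\infty$ in \eqref{iter} gives \eqref{low} and the bound on $p(y)$ in \eqref{up}.

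Let $S$ denote the right-hand side of \eqref{up} without its constant. The bound \eqref{iter} applies whenever $|z-y|\le2\rho$, and $e_k\le C\ell_ke_n^{1/2}$ for $k\ge n$. So \eqref{abs} gives $|\nabla^j(f_{k+1}-f_k)|\le CS\ell_k^{\eta-j}$ on the segment $[y,y']$, for $k\ge n$ and $j=0,1$. Since $0<\eta<1$,
$$|p(y)-p(y')|\le S|y-y'|+CS\sum_{k\ge n}\min\big(\ell_k^\eta,\ \ell_k^{\eta-1}|y-y'|\big)\le CS|y-y'|^\eta .\qedhere$$
\end{proof}

To use \eqref{low} we need a lower bound on $f_n$. The next lemma provides it by making $X$ follow a prescribed curve. The cost $V^{2H+1}$ of travelling a large distance $V$ agrees with the one found for smooth systems in \cite{BGW}. Here the control is a feedback of the given solution, so neither uniqueness nor continuity of the solution map is needed.

\begin{lemma}\label{lem:steer}
Let $\zeta:[0,1]\to\R^d$ be Lipschitz with constant $V\ge1$, and $\zeta_0=0$. Suppose that $\lambda\,\mathrm{Id}\le\sigma\sigma^*\le\Lambda\,\mathrm{Id}$ at all points within distance $1/L$ of this curve (everywhere, if $L=0$). Put
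$$R=V(1+LV)^{H-\frac12},\qquad R_n=R+\ell_n^{-\nu/4}.$$
There is $C$, depending on $\lambda,\Lambda$ but not otherwise on $\zeta$ or $V$, such that for $2^n\ge CV$
$$\P\big(|X_{t_n}-\zeta_1|\le CR_n\ell_n\big)\ge\exp(-CR_n^2).$$
\end{lemma}

\begin{proof}
We will choose constants $A\ge1$, $\epsilon\in(0,1)$ and $N_0\ge2$, in this order. Until they are fixed, no constant depends on them. Let $N=2^m$ be the smallest power of two with $N\ge N_0(1+LV)$, and let $n>m$. Denote by $s_0<\dots<s_J$ the points
$$0,\ \tfrac1N,\ \tfrac2N,\ \dots,\ 1-\tfrac1N=t_m,\ t_{m+1},\ \dots,\ t_n .$$
Put $I_k=[s_k,s_{k+1}]$ and $\tau_k=|I_k|$ for $k<J$. Put also $\tau_J=2^{-n}$ and $\omega_k=V\tau_k+\tau_k^\beta$. Then
$$\omega_{k+1}\ge\omega_k/2,\qquad\omega_k\le2VN_0^{-\beta},\qquad L\omega_k\le(1+K)N_0^{-\beta}.$$
We take $N_0$ so large that $\tau_k\le c_0$, $A\omega_k\le V$ and $LA\omega_k\le\epsilon$ for all $k$.

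Let $E_k=\{|X_{s_k}-\zeta_{s_k}|\le A\omega_k\}$. On $E_k$, the ellipticity bounds hold at $X_{s_k}$, and $1+|X_{s_k}|\le3V$. Define $\alpha_k=0$ off $E_k$, and
$$\alpha_k=\big(\sigma^*(\sigma\sigma^*)^{-1}\big)(X_{s_k})\,(\zeta_{s_{k+1}}-X_{s_k})\quad\text{on }E_k .$$
Then $\alpha_k$ is $\F_{s_k}$-measurable and $|\alpha_k|\le CA\omega_k$. Let $h$ be the path associated with these vectors in Lemma \ref{lem:shift}, and let $G=\{\|B-h\|_\beta\le M\}$.

We claim that $G\cap E_k\subset E_{k+1}$. On $G\cap E_k$ we have $[B]_{I_k}\le M\tau_k^\beta+|\alpha_k|\le CA\omega_k$. For small $\epsilon$, Lemma \ref{lem:loc} applies and gives $[X]_{I_k}\le CA\omega_k\le CV$. Since $X_{s_k}+\sigma(X_{s_k})\alpha_k=\zeta_{s_{k+1}}$, inequality \eqref{euler} yields
$$|X_{s_{k+1}}-\zeta_{s_{k+1}}|\le\sqrt\Lambda M\tau_k^\beta+CV\tau_k+C(LA\omega_k)^\gamma A\omega_k\le C_1\omega_k+C_1\epsilon^\gamma A\omega_k$$
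for some $C_1\ge1$. Choose $A=4C_1$, and $\epsilon$ so small that also $C_1\epsilon^\gamma\le1/4$. The right-hand side is then at most $A\omega_k/2\le A\omega_{k+1}$, which proves the claim.

Now $A,\epsilon,N_0$ are fixed. We have $N\le C(1+LV)\le CV$, so $n>m$ as soon as $2^n\ge CV$. Since $E_0=\Omega$, we get $G\subset E_J$. Thus on $G$, by \eqref{nu},
$$|X_{t_n}-\zeta_1|\le A\omega_J+V2^{-n}\le C(V2^{-n}+2^{-n\beta})\le CR_n\ell_n .$$
Finally,
$$\sum_{k<J}\omega_k^2\tau_k^{-2H}\le2\sum_{k<J}\big(V^2\tau_k^{2-2H}+\tau_k^{2\beta-2H}\big)\le C\big(V^2N^{2H-1}+N^{1+2H-2\beta}+2^{2n(H-\beta)}\big).$$
The first term on the right is at most $CR^2$. The second is at most $N^2\le CV^2\le CR^2$. The third is at most $\ell_n^{-\nu/2}$. Lemma \ref{lem:shift} therefore gives $\P(G)\ge\exp(-CR_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}]
Recall that $t=1$ and $x=0$.

\emph{Local regularity.} Given a point of $D_\sigma$, take for $U$ a small ball centred at it. Apply \eqref{up} with one fixed large $n$. This shows that the density is $\eta$-H\"older continuous near that point, which is the first assertion of (1).

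\emph{Upper bounds.} Take $U=\R^d$. Given $y$, let $n\ge n_0$ be the smallest integer with $\ell_n^{-\nu}\ge(3+|y|)^2$. Then
$$\ell_n^{-1}\le C(1+|y|)^{2/\nu},\qquad e_n^{1/2}\le e^{-|y|^2/2}.$$
For $|y|\le8$, \eqref{holder} follows at once from \eqref{up}. Let $|y|>8$ and $|z-y|\le2$. For a small constant $c_1$, on the event $\{\|X\|_\infty\le|y|/4,\ |\Pi_{t_n}|\le c_1\}$ we have $|\xi_n|\le|y|/2$. On this event, therefore, $|z-\xi_n|\ge|y|/4$ and $|\Sigma_n|\le C|y|^2\ell_n^2$. Also $\P(|\Pi_{t_n}|>c_1)\le C\exp(-c\ell_n^{-2})$. By \eqref{gauss} and Theorem \ref{thm:mom},
$$(f_n+|\nabla f_n|)(z)\le C\ell_n^{-d-1}\Big(\P(\|X\|_\infty>|y|/4)+e^{-c\ell_n^{-2}}\Big)\le C(1+|y|)^Ce^{-c\Psi(|y|)}.$$
Insert this in \eqref{up}. Since $\Psi(r)/\log r\to\infty$, the powers of $1+|y|$ are absorbed by decreasing $c$. This proves \eqref{holder}. The Besov regularity follows because the right-hand side of \eqref{holder} is in every $L^q$. For $\kappa=0$ we obtain the upper bound in \eqref{twosided}.

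\emph{Lower bounds.} Suppose that $\hat\sigma$ is bounded, and that $y\in U_3$ is the endpoint of a curve $\zeta$ as in Lemma \ref{lem:steer}. We show that
\begin{equation}\label{lowR}
p(y)\ge\exp(-CR^2).
\end{equation}
Let $2^n\ge CV$. If $C'$ is large, then $\P(|\Pi_{t_n}|>C'R_n\ell_n)$ is less than half of the lower bound in Lemma \ref{lem:steer}. Hence $|y-\xi_n|\le CR_n\ell_n$ with probability at least $\frac12\exp(-CR_n^2)$. As $c\ell_n^2\,\mathrm{Id}\le\Sigma_n\le C\ell_n^2\,\mathrm{Id}$ and $R_n\ge1$, it follows that
$$f_n(y)\ge\exp(-C_2R_n^2).$$
Let $n$ be the smallest integer with $\ell_n^{-\nu}\ge C_3R^2$. Recall that $|y|\le V\le R$ and $V\ge1$. If $C_3$ is large, then $n\ge n_0$, $2^n\ge CV$, $3+|y|\le\ell_n^{-\nu}$, and
$$C_2R_n^2\le2C_2R^2+2C_2\ell_n^{-\nu/2}\le\tfrac12\ell_n^{-\nu}.$$
So \eqref{low} gives $p(y)\ge\frac12e_n^{1/2}-Ce_n\ge\frac14e_n^{1/2}$, again for large $C_3$. By minimality of $n$ we have $\ell_n^{-\nu}\le CR^2$, and \eqref{lowR} follows.

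In case (3), take $U=\R^d$, $\zeta_s=sy$ and $V=1\vee|y|$. Then $R^2\le C+|y|^2(1+L|y|)^{2H-1}$. The product $L|y-x|$ is unchanged by the scaling, so we obtain the lower bound in \eqref{twosided}.

Finally, suppose that $0$ and $y$ lie in the same component of $D_\sigma$. Join them by a polygonal curve in $D_\sigma$. Increasing $L$ and $K$ preserves (A), so we may assume that $L>0$ and that the closed $1/L$-neighbourhood of the curve lies in $D_\sigma$. Then \eqref{lowR}, with $U$ a small ball centred at $y$, gives $p(y)>0$. This completes the proof of (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Let $b_k,\sigma_k$ be standard mollifications of $b,\sigma$. They satisfy (A) with uniform constants. Since $\sigma_k\to\sigma$ uniformly, $\sigma_k\sigma_k^*\ge\frac\lambda2\mathrm{Id}$ for large $k$. The drift $b_k$ is smooth with linear growth, and $\sigma_k$ has bounded first and second derivatives. By \cite{NR}, the corresponding equation has a strong solution $X^k$.

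By Theorem \ref{thm:mom}, the laws of $(X^k,B,W)$ are tight, with the $\beta$-H\"older topology on the first two components and the uniform topology on the third, for every $\beta<H$. Fix $\beta>\frac1{1+\gamma}$. Along a subsequence, the Skorokhod theorem gives copies $(X^k,B^k,W^k)$ which converge almost surely to some $(X,B,W)$. Relation \eqref{volterra} and the independence of the increments of $W$ from the past of $(X,W)$ pass to the limit. By the Fatou lemma, $X$ is H\"older continuous of every order less than $H$. Moreover $\sigma_k(X^k)\to\sigma(X)$ in every H\"older norm of order less than $\gamma\beta$, so the Young integrals converge.

It remains to treat the drift. Fix $s>0$. By \eqref{holder}, the densities of the $X_s^k$ are bounded by one function $G_s$ that decays faster than any power. The law of $X_s$ inherits this bound. Thus, for each $j$,
$$\E|b_k(X^k_s)-b(X_s)|\le\int\big(|b_k-b_j|+|b_j-b|\big)G_s\dd z+\E|b_j(X_s^k)-b_j(X_s)| .$$
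The right-hand side tends to zero as $k\to\infty$ and then $j\to\infty$. The left-hand side is bounded uniformly in $k$ and $s$, by Theorem \ref{thm:mom}. By dominated convergence the drift integrals converge in $L^1$, and $X$ solves \eqref{sde}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $u=2^j$ with $j$ large, and $c_j=j^{-2}u^{-\theta}$. The process
$$X_s+\Pi_s=\int_0^sK_H(1,r)\dd W_r+\int_0^sb(X_r)\dd r$$
is a semimartingale, and equals $X_1$ at $s=1$. The It\^o formula for $\exp(iu(X_s+\Pi_s)-u^2v(s)/2)$ gives
\begin{equation}\label{ito}
\E e^{iuX_1}=e^{-u^2/2}+iu\int_0^1e^{-u^2v(s)/2}\,\E\big[e^{iu\Pi_s}e^{iuX_s}b(X_s)\big]\dd s .
\end{equation}
We can write $e^{iuz}b(z)=c_j/2+\sum_\mu a_\mu e^{i\mu z}$, where $\sum_\mu|a_\mu|\le C$ and all frequencies satisfy $|\mu|\ge u/2$. Since $v(s)+\E\Pi_s^2=(1-s)^{2H}$, the constant term contributes to \eqref{ito} a quantity of modulus
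\begin{equation}\label{main}
\frac{uc_j}2\int_0^1e^{-u^2(1-s)^{2H}/2}\dd s\ge c\,j^{-2}u^{-\eta-\theta}.
\end{equation}

We show that the other terms are negligible. Put $\epsilon=\eta/9$. By \eqref{lnd}, the times with $1-s>u^{-(1-\epsilon)/H}$ contribute at most $Cu\exp(-cu^{2\epsilon})$. Fix $s$ with $1-s\le u^{-(1-\epsilon)/H}$ and a frequency $\mu$. Set $\delta=|\mu|^{-(1-2\epsilon)/H}$ and
$$\tilde X=X_{s-\delta}+\delta\,b(X_{s-\delta})+B_s-B_{s-\delta}.$$
By the regularity of $b$, and because $1/H+\theta<3$,
$$|\mu|\,\E|X_s-\tilde X|\le C|\mu|\delta^{1+\theta H}\le C|\mu|^{-\eta-\theta+6\epsilon}\le Cu^{-\eta-\theta+6\epsilon}.$$
Given $\F_{s-\delta}$, the variable $\mu\tilde X+u\Pi_s$ is Gaussian. By \eqref{lnd} and the triangle inequality in $L^2$, its conditional standard deviation is at least
$$c|\mu|\delta^H-u(1-s)^H\ge c|\mu|^{2\epsilon}-u^\epsilon\ge u^\epsilon .$$
Therefore
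$$|\E e^{iu\Pi_s+i\mu X_s}|\le Cu^{-\eta-\theta+6\epsilon}+e^{-u^{2\epsilon}/2}.$$
Sum over $\mu$, integrate over these times $s$, and multiply by $u$. The resulting contribution to \eqref{ito} is at most $Cu^{-\eta+2\epsilon}u^{-\eta-\theta+6\epsilon}=Cu^{-\eta-\theta-\epsilon}$. Comparing with \eqref{main}, we obtain for all large $j$
$$|\hat p_1(2^j)|\ge c\,j^{-2}2^{-j(\eta+\theta)} .$$
On the other hand, if $p_1\in\mathcal B^s_{1,\infty}$, then for an integer $k>s$ and large $u$ we have $2^k|\hat p_1(u)|\le\|\Delta^k_{\pi/u}p_1\|_{L^1}\le Cu^{-s}$. This forces $s\le\eta+\theta$.
\end{proof}

\end{document}
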